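\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Dead core solutions of sublinear problems with a Hardy potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bandle and Pozio proved that in every bounded $C^2$ domain the equation
$\Delta u+\mu\delta^{-2}u=u^p$, with $0<p<1$ and $\mu<1/4$, has solutions which
follow the singular linear regime at the boundary and have a dead core. We give
a short proof which needs no radial solutions and does not distinguish between
the signs of $\mu$. The upper solution is a sum of two powers of the boundary
distance $\delta$, multiplied by a cut-off function. For small amplitudes the
sublinear term absorbs the error caused by the cut-off. The argument also gives
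the exact boundary limit and confines the solution to an arbitrarily thin layer.
\end{abstract}

\noindent{\bf AMS Subject Classification}: 35J75, 35J61, 35B09, 35B51.
\smallskip

\noindent{\bf Key words}: Hardy potential, sublinear absorption, dead core,
upper and lower solutions, boundary behavior.

\section{Introduction}

This note is concerned with nonnegative solutions $u\in C^2(\Omega)$ of
\begin{equation}\label{eq}
Lu:=\Delta u+\frac{\mu}{\delta(x)^2}\,u=u^p\quad\mbox{in }\Omega .
\end{equation}
Throughout, $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded domain of class
$C^2$, $\delta(x)=\mathrm{dist}(x,\partial\Omega)$, $0<p<1$ and $\mu<1/4$.

Each side of \eqref{eq} comes with its own exponents. Those of the linear
operator $L$ are the roots of $s(s-1)+\mu=0$, and that of the absorption is the
order of vanishing at the edge of a {\sl dead core}, that is, of a nonempty
open set on which $u\equiv0$. They are, respectively,
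\[
\beta_\pm=\frac12\pm\sqrt{\frac14-\mu}\qquad\mbox{and}\qquad m=\frac2{1-p}.
\]
The theorem of Bandle and Pozio on general domains \cite[Theorem 3.3]{BP15}
says that both effects occur in one solution. There is a solution comparable to
$\delta^{\beta_-}$ near $\partial\Omega$; it has a dead core if the comparison
constants are small; and it can be made to vanish near any proper subfamily of
the boundary components.
\medskip

The proof in \cite{BP15} treats $\mu>0$ and $\mu<0$ separately and builds on a
study of the radial equation. For both signs the dead core comes from a radial
profile obtained by a contraction argument (Lemma 2.1 there). For $\mu<0$ the
boundary behavior comes from the asymptotic analysis of a singular ODE (Lemmas
2.2--2.4 there). Later the same authors proved existence and uniqueness with
prescribed boundary values of $u/\delta^{\beta_-}$ \cite[Theorem C]{BP18}. That
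theorem assumes a $C^{2,\alpha}$ boundary and $\mu$ below the Hardy constant of
$\Omega$, and it does not address dead cores. Its global upper solution is
taken from an ODE if $\mu<0$ and from Martin kernel estimates if $\mu>0$.
\medskip

We shall prove all of \cite[Theorem 3.3]{BP15} with a single pair of lower and
upper solutions,
\[
\underline u=(c\,\delta^{\beta_-}-c^p\delta^\gamma)^+,\qquad
\overline u=c\,\eta(\delta)^m(\delta^{\beta_-}+\delta^\gamma).
\]
Here $\gamma$ is slightly larger than $\beta_-$, $c$ is small, and $\eta$ is an
ordinary cut-off function. The point is that the upper solution need not solve
any equation on its way down to zero. For {\sl every} nonnegative $C^2$ function
$\phi$, the function $W=\phi^m$ satisfies $LW\le KW^p$ on compact sets, and
multiplication by a small number removes the constant $K$. This replaces the
radial profiles and the matching of different pieces. The description of the
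radial solutions in \cite{BP15} is a separate matter, which we neither use nor
reprove.

The ingredients have a history. The functions
$\delta^{\beta_-}\pm\delta^\gamma$ are the local super- and sub-harmonics of
Bandle, Moroz and Reichel \cite[Lemma 2.8]{BMR}, see also \cite{MMP}. Lower
solutions of the above shape occur in \cite{BP15} for $\mu>0$ and in
\cite{BP18} for both signs. Barriers vanishing to order $m$ are classical in the
theory of dead cores \cite{BSS,Di}, and raising a cut-off to a power is a
familiar device. What we add is the observation that cutting off the local
super-harmonic in this way gives the whole theorem at once.
\medskip

Section 2 contains the construction of $\underline u$ and $\overline u$. In
Section 3 we find a solution between them and deduce the theorem. We quote only
Schauder's fixed point theorem and textbook facts on the distance function and
on linear equations.

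\section{Upper and lower solutions}

\subsection{Local behavior at the boundary}

Write $\Omega_\rho=\{x\in\Omega:\delta(x)<\rho\}$. Since $\partial\Omega\in C^2$,
there is $\rho_0>0$ such that in $\Omega_{\rho_0}$ the function $\delta$ is of
class $C^2$, $|\nabla\delta|=1$ and $\Delta\delta$ is bounded
\cite[Lemma 14.16]{GT}. Hence for every real $s$
\begin{equation}\label{power}
L\delta^s=\big[(s-\beta_-)(s-\beta_+)+s\,\delta\Delta\delta\big]\delta^{s-2}
\quad\mbox{in }\Omega_{\rho_0}.
\end{equation}
From now on $\beta=\beta_-$. As $\beta<1/2$, we can fix $\gamma$ with
\[
\beta<\gamma<1-|\beta|=\min\{\beta_+,\,1+\beta\}.
\]
The next inequality is all that we need to know about the singularity of $L$.

\begin{lemma}\label{le:key}
There is $\rho_1\in(0,\rho_0]$ such that
\begin{equation}\label{key}
-L\delta^\gamma\ge|L\delta^\beta|+\delta^{p\beta}\quad\mbox{in }\Omega_{\rho_1}.
\end{equation}
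\end{lemma}
{\it Proof.} By \eqref{power}, inequality \eqref{key} multiplied by
$\delta^{2-\gamma}$ reads
\[
(\gamma-\beta)(\beta_+-\gamma)-\gamma\,\delta\Delta\delta\ \ge\
|\beta\Delta\delta|\,\delta^{1+\beta-\gamma}+\delta^{2+p\beta-\gamma}.
\]
Both exponents on the right are positive because $\gamma<1-|\beta|$. As
$\delta\to0$, the right side therefore tends to zero and the left side to a
positive constant. \hfill$\square$

\subsection{Upper solutions with a dead core}

Fix $\rho\in(0,\rho_1)$ and a smooth function $\eta:\mathbb R\to[0,1]$ with
$\eta(t)=1$ for $t\le\rho/2$ and $\eta(t)=0$ for $t\ge\rho$. Put
\[
W=\eta(\delta)^m(\delta^\beta+\delta^\gamma).
\]

\begin{lemma}\label{le:upper}
For all sufficiently small $c>0$ the function $\overline u=cW$ belongs to
$C^2(\Omega)$ and satisfies $L\overline u\le\overline u^{\,p}$ in $\Omega$.
\end{lemma}
{\it Proof.} We have $W=\phi^m$ with
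$\phi=\eta(\delta)(\delta^\beta+\delta^\gamma)^{1/m}\in C^2(\Omega)$. Since
$m-2=mp>0$, it follows that $W\in C^2(\Omega)$ and
\[
LW=\Big[m\phi\Delta\phi+m(m-1)|\nabla\phi|^2+\frac{\mu}{\delta^2}\phi^2\Big]W^p .
\]
On the compact set $\Omega\setminus\Omega_{\rho/2}$ the bracket is bounded by
some $K>0$. In $\Omega_{\rho/2}$ we have $LW=L\delta^\beta+L\delta^\gamma\le0$
by \eqref{key}. Thus $LW\le KW^p$ in all of $\Omega$, and
$L(cW)\le(cW)^p$ as soon as $c^{1-p}K\le1$. \hfill$\square$

\subsection{Lower solutions}

\begin{lemma}\label{le:lower}
For all sufficiently small $c>0$ the function
$\underline u=(c\,\delta^\beta-c^p\delta^\gamma)^+$ satisfies
$\underline u\le cW$ in $\Omega$. In the open set $\{\underline u>0\}$ it is of
class $C^2$ and $L\underline u\ge\underline u^{\,p}$.
\end{lemma}
{\it Proof.} The set $\{\underline u>0\}=\{\delta^{\gamma-\beta}<c^{1-p}\}$ lies
in $\Omega_{\rho/2}$ if $c\le1$ is small enough. On this set
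$\underline u\le c\,\delta^\beta\le cW$, and $c\le c^p$ together with
\eqref{key} gives
\[
L\underline u\ \ge\ c^p\big(-|L\delta^\beta|-L\delta^\gamma\big)\ \ge\
(c\,\delta^\beta)^p\ \ge\ \underline u^{\,p}.
\]
\hfill$\square$

\section{Global solutions}

\subsection{Existence between a lower and an upper solution}

The next lemma is a version of a standard principle. We include a proof because
$t^p$ is not Lipschitz continuous and $L$ need not obey the maximum principle.
It is the usual truncation argument, cf.\ \cite{CS}, with a penalty term which
reduces the comparison to the second derivative test.

Two linear facts are used, both elementary if $N=1$. Let $D$ be a smooth bounded
domain and let $N<q<\infty$.
\begin{itemize}
\item[(a)] For $g\in L^q(D)$ and $\psi\in C^2(\overline D)$, the problem
$\Delta w-w=g$ in $D$, $w=\psi$ on $\partial D$, has a unique solution
$w\in W^{2,q}(D)\subset C^1(\overline D)$, and
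$\|w\|_{W^{2,q}}\le C(\|g\|_{L^q}+\|\psi\|_{C^2})$
\cite[Theorem 9.15, Lemma 9.17]{GT}.
\item[(b)] A continuous function $w$ whose distributional Laplacian is locally
H\"older continuous in $D$ belongs to $C^2(D)$. On each compact $E\subset D$ it
satisfies $|\nabla w|\le C(E,D)\sup_D(|w|+|\Delta w|)$
(Weyl's lemma and \cite[Lemma 4.2, Theorem 3.9]{GT}).
\end{itemize}

\begin{lemma}\label{le:between}
Let $0\le\underline u\le\overline u$ in $\Omega$. Suppose that
$\overline u\in C^2(\Omega)$ with $L\overline u\le\overline u^{\,p}$, that
$\underline u$ is locally Lipschitz, and that in $\{\underline u>0\}$ it is of
class $C^2$ with $L\underline u\ge\underline u^{\,p}$. Then \eqref{eq} has a
solution $u\in C^2(\Omega)$ with $\underline u\le u\le\overline u$.
\end{lemma}
{\it Proof.} Set $f(x,t)=t^p-\mu\delta(x)^{-2}t$ for $t\ge0$, and
$Tv=\max\{\underline u,\min\{v,\overline u\}\}$. Let $D\Subset\Omega$ be a smooth
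domain. For $v\in C(\overline D)$ let $w$ solve
\[
\Delta w-w=f(x,Tv)-Tv\ \mbox{ in }D,\qquad w=\overline u\ \mbox{ on }\partial D .
\]
The right side is bounded independently of $v$ and depends continuously on $v$
in the maximum norm. By (a), $v\mapsto w$ is a continuous map of
$C(\overline D)$ into itself with relatively compact range. Schauder's theorem
gives a fixed point $v\in C^1(\overline D)$, which satisfies
\begin{equation}\label{pen}
\Delta v=f(x,Tv)+(v-Tv).
\end{equation}
The right side of \eqref{pen} is H\"older continuous, so $v\in C^2(D)$ by (b).

We claim that $\underline u\le v\le\overline u$. This holds on $\partial D$. At
a positive interior maximum of $v-\overline u$, \eqref{pen} would give
$\Delta v>f(x,\overline u)\ge\Delta\overline u$, which is impossible. At a
negative interior minimum $x_0$ of $v-\underline u$ it would give
\[
\Delta v(x_0)<f(x_0,\underline u(x_0)).
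\]
If $\underline u(x_0)>0$, the right side is at most $\Delta\underline u(x_0)$,
again a contradiction. If $\underline u(x_0)=0$, it is zero. But then
$v\ge v-\underline u\ge v(x_0)$ in $D$, so $\Delta v(x_0)\ge0$. This proves the
claim. Consequently $Tv=v$, and $v$ solves \eqref{eq} in $D$.

Now exhaust $\Omega$ by smooth domains $D_n\Subset\Omega$. The corresponding
solutions $v_n$ and their Laplacians are locally bounded uniformly in $n$, and
by (b) so are their gradients. A subsequence converges locally uniformly to a
locally Lipschitz function $u$ with $\underline u\le u\le\overline u$ and
$\Delta u=f(x,u)$ in distributions. By (b), $u\in C^2(\Omega)$. \hfill$\square$

\subsection{General domains}

Assertions (i)--(iii) below are those of \cite[Theorem 3.3]{BP15}.

\begin{theorem}\label{main}
Let $0<p<1$, $\mu<1/4$, and let $\Omega$ be a bounded $C^2$ domain. For every
$\rho>0$ there is $c_*>0$ such that for each $c\in(0,c_*]$ problem \eqref{eq}
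has a nonnegative solution $u\in C^2(\Omega)$ with
\begin{equation}\label{sharp}
\lim_{\delta(x)\to0}\frac{u(x)}{\delta(x)^{\beta_-}}=c
\qquad\mbox{and}\qquad u\equiv0\ \mbox{ in }\Omega\setminus\Omega_\rho .
\end{equation}
In particular, for all sufficiently small constants $0<c_0<c_1$:
\begin{description}
\item[(i)] some solution satisfies $c_0\le u/\delta^{\beta_-}\le c_1$ near
$\partial\Omega$;
\item[(ii)] this solution has a dead core;
\item[(iii)] if $\partial\Omega$ is the union of two disjoint, nonempty, closed
sets $\Gamma_1,\Gamma_2$, then some solution satisfies the bounds in {\rm(i)}
near $\Gamma_1$ and vanishes identically near $\Gamma_2$.
\end{description}
\end{theorem}
{\it Proof.} We may assume $\rho<\rho_1$. Choose $c_*$ so that Lemmas
\ref{le:upper} and \ref{le:lower} apply to all $c\le c_*$. Lemma
\ref{le:between} yields a solution with $\underline u\le u\le cW$. It vanishes
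outside $\Omega_\rho$ because $W$ does, and
\[
c-c^p\delta^{\gamma-\beta}\ \le\ \frac{u}{\delta^\beta}\ \le\
c+c\,\delta^{\gamma-\beta}\quad\mbox{in }\Omega .
\]
This proves \eqref{sharp}. For (i) and (ii) take $\rho<\max\delta$ and
$c_0<c<c_1\le c_*$.

For (iii) we discard a part of the solution, as in \cite{BP15}. Require in
addition that $4\rho<\mathrm{dist}(\Gamma_1,\Gamma_2)$. Then the open sets
$G_i=\{x\in\Omega:\mathrm{dist}(x,\Gamma_i)<2\rho\}$, $i=1,2$, are disjoint, and
together with $\{\delta>\rho\}$ they cover $\Omega$. The function
$u\,\mathbf 1_{G_1}$ equals $u$ on $G_1$ and zero on the other two sets. Hence
it is a solution with the required properties. \hfill$\square$

\begin{remark}\rm
The same construction has three further consequences.
\begin{enumerate}
\item Let $C_H(\Omega)$ be the best constant in Hardy's inequality
$\int_\Omega|\nabla w|^2\ge C_H(\Omega)\int_\Omega w^2/\delta^2$ on
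$W^{1,2}_0(\Omega)$. If $\mu<C_H(\Omega)$, then {\sl every} solution $v\ge0$
with $\limsup_{\delta\to0}v/\delta^\beta<c_*$ vanishes outside $\Omega_\rho$.
Indeed, $w=(v-c_*W)^+$ has compact support, and $L(v-c_*W)\ge0$ where $w>0$.
Testing with $w$ gives
$\int_\Omega|\nabla w|^2\le\mu\int_\Omega w^2/\delta^2$, so $w=0$.

\item If $\mu<0$ and no dead core is required, the limit $c$ can be any positive
number. Since $LW$ is bounded above, $cW+M$ is an upper solution for a large
constant $M$, and $M=o(\delta^\beta)$ because $\beta<0$. The proof of Lemma
\ref{le:lower} applies to $(c\,\delta^\beta-A\delta^\gamma)^+$ for large
$A\ge\max\{c,c^p\}$.

\item The case $\mu=1/4$, which is left out in \cite{BP15}, only calls for other
functions. With $\ell=\log(1/\delta)$, replace $\delta^\beta$ and
$\delta^\gamma$ near the boundary by $a=\delta^{1/2}\ell$ and
$b=\delta^{1/2}\ell^{1/2}$, cf.\ \cite[Lemma 2.8]{BMR}. Then $b/a\to0$ and
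\[
-Lb=\big(\tfrac14+o(1)\big)(\delta\ell)^{-3/2},\qquad
|La|+a^p=O(\delta^{-1/2}\ell),
\]
so the analogue of \eqref{key} holds. With both barriers extended by zero
outside $\Omega_\rho$, the rest of the proof is unchanged. Thus Theorem
\ref{main} holds for $\mu=1/4$ with $\delta^{1/2}\log(1/\delta)$ in place of
$\delta^{\beta_-}$.
\end{enumerate}
\end{remark}

\end{document}
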